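\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

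\title[Nested ideals and cubic overorders]{Nested ideals and the overorder
formula for Yun's zeta function of a Gorenstein cubic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Espinosa proved that Yun's zeta function of a Gorenstein cubic order
equals a finite weighted sum over its overorders. We give a short elementary
proof, valid in every residue characteristic. As in their work, the two sides
are shown to satisfy the same recursion. On Yun's side we obtain it from two
double counts of nested ideals, which replace the enumeration of ideals by
Hermite normal form. On the overorder side we obtain it from a single
partition of the roots of a cubic modulo prime powers. The quadratic identity
is proved along the way, and no functional equation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Solomon \cite{Solomon} attached to a lattice over an order the Dirichlet series
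that counts its sublattices by index. Yun \cite{Yun} studied this series,
denoted \(J_R(s)\), for the trace dual of an order \(R\) in a number field. He
proved a functional equation for it and related its local factors to orbital
integrals on \(\GL_n\). For quadratic orders, \(J_R(s)/\zeta_\Q(s)\) is a finite
sum over overorders, namely the function that Altu\u{g} \cite{Altug} used to
carry out Poisson summation in the trace formula for \(\GL_2\). Arthur
\cite{Arthur} suggested that \(J_R(s)\) should play this role in higher rank.
For \(\GL_3\), Deng and Espinosa \cite{DE1} defined a sum \(L(s,R)\) over cubic
overorders and conjectured that
\[
J_R(s)=L(s,R)\zeta_\Q(s)
\]
whenever \(R\) is Gorenstein. They proved this statement, their Conjecture~A,
in \cite{DE2}.

\subsection{Main results}
We give a new proof of the main theorem of \cite{DE2}. The notation is recalled
in Section~\ref{sec:definitions}.

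\begin{theorem}[Main theorem]\label{thm:main}
Let \(\fo\) be a complete discrete valuation ring whose residue field has \(q\)
elements, and let \(E\) be an \'etale algebra of degree at most \(3\) over its
fraction field. For every Gorenstein \(\fo\)-order \(A\subset E\), with
\(t=q^{-s}\),
\[
J_A(s)=\tL_A(t).
\]
The normalized factors therefore satisfy \(\widetilde J_A(s)=\tL_q(s,A)\).
\end{theorem}

For \(\fo=\Z_q\) and \(E\) cubic, this is \cite[Theorem~1.1]{DE2}.
Conjecture~A follows by taking Euler products (Corollary~\ref{cor:global}).

The proof is self-contained apart from basic commutative algebra, Hensel's
lemma and the \(q\)-binomial theorem. We do not revisit the application to
Kloosterman series in \cite[\S10]{DE2}.

\subsection{Previous work}
The quadratic identity follows from the explicit formulas of Espinosa
\cite{Espinosa}. In degree three, Cho, Hong and Lee \cite{CHL} enumerated the
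overorders for each splitting type of \(E\). Lee \cite{Lee} used their lists to
evaluate \(\tL_A(t)\) and to prove the functional equation of \(L(s,R)\),
without comparing it with \(J_R(s)\).

The only earlier proof of the cubic identity that we know is that of
\cite{DE2}. There the ideals are written in Hermite normal form, the resulting
systems of three congruences are solved recursively, and the answer is matched
with a separate recursion through non-Gorenstein overorders
\cite[\S\S5--8]{DE2}. The terminal cases rely on \cite{Espinosa} and on Yun's
functional equation.

Two ideas come from \cite{DE2}: the induction that divides a generator of the
order by a uniformizer, and the link between overorders and root counts. In
fact, when the divided generator is integral, the recursion
\eqref{eq:recursion} below is equivalent to what one gets by combining
\cite[Proposition~5.1, Theorem~7.9, Lemma~8.1 and Theorem~8.6]{DE2}. Our
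contribution is its direct proof, which needs no inner induction and covers
the terminal cases as well. No result of \cite{DE2} is assumed.

Two further ingredients are classical. Lemma~\ref{lem:param} is a local form of
Voronoi's integral basis for a cubic field, normalized as in Delone and Faddeev
\cite{DF}; its case \(d=1\), together with that of Lemma~\ref{lem:weight},
appears in \cite[Proposition~4.4]{DE2}. Lemma~\ref{lem:first-count} is Hall's
M\"obius inversion \cite{Hall} in a lattice of submodules, a method applied to
zeta functions of orders in \cite{Solomon}. Series that count nested ideals,
or weight an ideal by its number of generators, are also central to the work
of Oblomkov, Rasmussen and Shende \cite{ORS} on plane curve singularities. The
steps that we have not found elsewhere are the partition in
Lemma~\ref{lem:partition}, the double count in Lemma~\ref{lem:second-count},
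and the combination of the latter with Lemma~\ref{lem:first-count}.

\subsection{Sketch of the proof}
Let \(\pi\) be a uniformizer of \(\fo\). Both sides are multiplicative over the
local factors of \(A\), and Section~\ref{sec:reduction} reduces the theorem to
\(A=\fo[\beta]\simeq\fo[X]/(F)\) with \(F\equiv X^2\) or \(F\equiv X^3\) modulo
\(\pi\). Consider the cubic case. Put \(U=\fo[\beta/\pi]\), and let
\(\CR_F(t)\) be the generating series for the number of roots of \(F\) modulo
\(\pi^m\). We prove
\begin{equation}\label{eq:recursion}
\tL_A-q^3t^6\tL_U=\frac{\CR_F(t)-t}{1-t}=J_A-q^3t^6J_U,
\end{equation}
where the terms involving \(U\) are zero if \(\beta/\pi\) is not integral.

The left side is the contribution of the overorders that do not contain
\(\beta/\pi\). In Section~\ref{sec:overorders} we attach such an overorder to
each root of \(F\) modulo \(\pi^m\), \(m\ge2\). The roots attached to a given
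overorder account for exactly \(1-t\) times its term in \(\tL_A\).

For the right side, split \(J_A\) into three series, according to whether an
ideal needs one, two or three generators. The third series is \(t^3J_U\). In
Section~\ref{sec:yun}, two counts of nested ideals give two linear relations
among the three series, and one linear combination of them is the second
equality in \eqref{eq:recursion}. Section~\ref{sec:proof} concludes by
induction.

\subsection{Further directions}
The first double count holds in any rank. The second is effective because, in
rank three, the number of generators of an ideal \(I\) determines the Jordan
type of \(\beta\) on \(I/\pi I\). In rank four the types \((3,1)\) and
\((2,2)\) both have two blocks. A quartic version of the method would
presumably have to find relations among five series, one for each Jordan type.

\section{The two zeta functions and their local factors}
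\label{sec:definitions}

\subsection{Local factors}
Let \(K\) be the fraction field of \(\fo\) and \(k=\fo/\pi\fo\) its residue
field. A bar denotes reduction modulo \(\pi\), and \(\ell\) denotes length over
\(\fo\). Let \(A\) be an order in an \'etale \(K\)-algebra \(E\) of degree
\(n\le3\), let \(\CO_E\) be the maximal order, and put
\[
\delta(A)=\ell(\CO_E/A),\qquad
A^\vee=\{x\in E:\Tr_{E/K}(xA)\subseteq\fo\}\simeq\operatorname{Hom}_\fo(A,\fo).
\]
The order \(A\) is \emph{Gorenstein} if \(A^\vee\) is invertible. As \(A\) is
semilocal, this means that \(A^\vee\simeq A\) as an \(A\)-module. Yun's local
factor is
\[
J_A(s)=\sum_{I\subseteq A^\vee}t^{\ell(A^\vee/I)},\qquad t=q^{-s},
\]
where \(I\) runs over the \(A\)-submodules of finite index. For an order \(T\),
set \(C_T=h_T\zeta_T\), where
\[
\zeta_T=\prod_{\fm\subset T\text{ maximal}}\bigl(1-t^{[T/\fm:k]}\bigr)^{-1},
\qquad
h_T=\begin{cases}1,&T\text{ Gorenstein},\\ 1+qt,&\text{otherwise}.\end{cases}
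\]
The local overorder series is
\[
\tL_A(t)=\sum_{A\subseteq T\subseteq\CO_E}(qt^2)^{\ell(T/A)}C_T,
\]
where \(T\) runs over the overorders of \(A\). We abbreviate these two series to
\(J_A\) and \(\tL_A\) and regard them as elements of \(\Z[[t]]\). The normalized
factors \(\widetilde J_A(s)\) and \(\tL_q(s,A)\) are their products with the
common factor \(t^{-\delta(A)}\zeta_{\CO_E}^{-1}\).

For a polynomial \(G\in\fo[X]\), we also put
\[
N_G(m)=\#\{y\in\fo/\pi^m\fo:G(y)\equiv0\bmod\pi^m\},
\qquad
\CR_G(t)=\sum_{m\ge0}N_G(m)t^m .
\]
In particular \(N_G(0)=1\).

\subsection{Global functions}
Let \(R\) be an order in an \'etale \(\Q\)-algebra of degree \(2\) or \(3\).
Then \(J_R(s)\) is the sum of \([R^\vee:M]^{-s}\) over the finite-index
\(R\)-submodules \(M\) of \(R^\vee=\operatorname{Hom}(R,\Z)\). The function
\(L(s,R)\) of \cite{DE1} is defined by
\[
L(s,R)\zeta_\Q(s)=\sum_{S\supseteq R}[S:R]^{1-2s}
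\prod_{q\text{ prime}}C_{S\otimes\Z_q}(q^{-s}),
\]
where \(S\) runs over the overorders of \(R\).

\section{Reduction to the double-root and triple-root cases}
\label{sec:reduction}

Since \(\fo\) is complete, every order is a product of orders that are local
rings, and it is Gorenstein exactly when all these factors are.

\begin{lemma}\label{lem:types}
Let \(T\) be an order of rank \(n\le3\) that is a local ring. Then one of the
following holds.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item \(T/\pi T\) is a field.
\item \(n\in\{2,3\}\) and \(T\simeq\fo[X]/(F)\), with \(F\) monic and
\(\overline F=X^n\).
\item \(n=3\) and \(T/\pi T\simeq k[X,Y]/(X,Y)^2\).
\end{enumerate}
The order \(T\) is Gorenstein in cases \textup{(a)} and \textup{(b)}, and is not
Gorenstein in case \textup{(c)}.
\end{lemma}

\begin{proof}
The rank \(n\) is the residue degree of \(T\) times the length of the ring
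\(T/\pi T\). If (a) fails, this length is at least \(2\), so the residue field
is \(k\). The maximal ideal \(\fn\) of \(T/\pi T\) then has dimension
\(n-1\le2\). If \(\dim_k\fn/\fn^2=2\), we are in case (c). Otherwise
\(T/\pi T\simeq k[X]/(X^n)\). By Nakayama's lemma, a lift \(\beta\in T\) of
\(X\) gives a basis \(1,\dots,\beta^{n-1}\) of \(T\), and we are in case (b).

If \(\fm\) is the maximal ideal of \(T\), then \(T^\vee/\fm T^\vee\) is the
\(k\)-dual of the socle of \(T/\pi T\). Thus the faithful module \(T^\vee\) is
cyclic, and so isomorphic to \(T\), exactly when this socle is simple. That
holds in (a) and (b) and fails in (c).
\end{proof}

It follows that an order of rank at most \(3\) is Gorenstein unless it is a
local ring of type (c). The algebra in (c) is not generated by one element, so
monogenic orders are Gorenstein.

\begin{lemma}\label{lem:easy}
Theorem~\ref{thm:main} holds for orders of type \textup{(a)}. It holds for a
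product \(A=A_1\times A_2\) of rank at most \(3\) if it holds for \(A_1\) and
\(A_2\).
\end{lemma}

\begin{proof}
An order \(A\) of type (a) is a discrete valuation ring with uniformizer
\(\pi\). Hence \(A=\CO_E\), and both sides equal \((1-t^n)^{-1}\).

For a product, the idempotents decompose every submodule of
\(A^\vee=A_1^\vee\times A_2^\vee\), so \(J_A=J_{A_1}J_{A_2}\). Likewise the
overorders of \(A\) are the products \(T_1\times T_2\) of overorders of the
factors. Each \(T_i\) has rank at most \(2\) and is therefore Gorenstein. So
\(C_{T_1\times T_2}=C_{T_1}C_{T_2}\) and \(\tL_A=\tL_{A_1}\tL_{A_2}\).
\end{proof}

From here to the end of Section~\ref{sec:yun}, the order \(A\) is of type (b).
We write
\[
A=\fo[\beta]\simeq\fo[X]/(F),\qquad \overline F=X^n,\qquad
\fm=(\pi,\beta),\qquad \alpha=\beta/\pi,\qquad e=\binom n2 .
\]
If \(\alpha\) is integral over \(\fo\), then \(U=\fo[\alpha]\) is a Gorenstein
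overorder of \(A\). It has the basis \(1,\dots,\alpha^{n-1}\), so
\(\ell(U/A)=e\). If \(\alpha\) is not integral, we make the convention
\(J_U=\tL_U=0\).

\begin{lemma}\label{lem:stable}
The overorders containing \(\alpha\) contribute \((qt^2)^e\tL_U\) to \(\tL_A\).
The submodules \(I\subseteq A^\vee\) with \(\beta I\subseteq\pi I\) contribute
\(t^eJ_U\) to \(J_A\).
\end{lemma}

\begin{proof}
Both families consist of full lattices in \(E\) that are stable under
\(\alpha\), so both are empty unless \(\alpha\) is integral. Suppose that it is.
The overorders containing \(\alpha\) are the overorders of \(U\), which gives
the first claim. A lattice \(I\subseteq A^\vee\) with \(\alpha I\subseteq I\) is
a \(U\)-module, and it lies in \(U^\vee\) because
\(\Tr(IU)=\Tr(I)\subseteq\fo\). The second family therefore consists of the
finite-index \(U\)-submodules of \(U^\vee\). Since
\(\ell(A^\vee/U^\vee)=\ell(U/A)=e\), the second claim follows.
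\end{proof}

\section{Root counts and the overorder recursion}
\label{sec:overorders}

We now sum over the overorders \(T\) with \(\alpha\notin T\). The image of
\(\beta\) in \(T/\pi T\) is then nonzero and nilpotent, so it is not a scalar.
Hence
\begin{equation}\label{eq:extend}
\alpha\notin T\quad\Longrightarrow\quad
1,\beta\text{ extend to an }\fo\text{-basis of }T.
\end{equation}
For \(n=2\) this forces \(T=A\). Until Proposition~\ref{prop:L} we assume
\(n=3\).

\subsection{The overorders not containing
\texorpdfstring{\(\alpha\)}{alpha}}
For \(d\ge1\) and \(z\in\fo\), define \(a\in\fo\) and \(b,c\in K\) by
\[
F(z+X)=X^3+aX^2+\pi^dbX+\pi^{2d}c,
\]
and put \(G(X)=\pi^dX^3+aX^2+bX+c\). Then
\begin{equation}\label{eq:rescale}
F(z+\pi^dX)=\pi^{2d}G(X),\qquad F'(z+\pi^dX)=\pi^dG'(X).
\end{equation}

\begin{definition}
The pair \((d,z)\) is \emph{admissible} if \(b,c\in\fo\), that is, if
\(\pi^d\mid F'(z)\) and \(\pi^{2d}\mid F(z)\).
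\end{definition}

By \eqref{eq:rescale}, admissibility depends only on \(d\) and
\(z\bmod\pi^d\). Let \(\mathcal P\) be a set of admissible pairs containing
exactly one representative of each admissible class \((d,z\bmod\pi^d)\). Since
\(\overline F=X^3\), an admissible pair has \(\bar z=0\), and consequently
\begin{equation}\label{eq:linear}
\bar a=0,\qquad \overline G=\bar bX+\bar c .
\end{equation}

For any \(d\ge1\) and \(z\in\fo\), put
\[
g_z(X)=\frac{F(X)-F(z)}{X-z},\qquad
\theta=\beta-z,\qquad
\omega=\frac{g_z(\beta)}{\pi^d}=\frac{\theta^2+a\theta}{\pi^d}+b,
\]
and let \(T_{d,z}\) be the lattice with basis \(1,\theta,\omega\). From
\(F(\beta)=0\) we get
\begin{equation}\label{eq:table}
\theta^2=\pi^d\omega-a\theta-\pi^db,\qquad
\theta\omega=-\pi^dc,\qquad
\omega^2=b\omega-c\theta-ac .
\end{equation}

\begin{lemma}\label{lem:param}
The map \((d,z)\mapsto T_{d,z}\) is a bijection from \(\mathcal P\) onto the set
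of overorders \(T\ne A\) with \(\alpha\notin T\). Moreover
\(\ell(T_{d,z}/A)=d\).
\end{lemma}

\begin{proof}
The elements \(1,\theta,\pi^d\omega\) form a basis of \(A\), so \(T_{d,z}\)
contains \(A\) with colength \(d\). It does not contain
\(\alpha=(\theta+z)/\pi\). By \eqref{eq:table}, it is a ring if and only if
\(b,c\in\fo\).

If \(u\) is the coefficient of \(X^2\) in \(F\), then
\[
g_z(\beta)-g_{z'}(\beta)=(z-z')(\beta+z+z'+u).
\]
Hence \(T_{d,z}=T_{d,z'}\) if and only if \(z\equiv z'\pmod{\pi^d}\).

It remains to show that every overorder \(T\ne A\) with \(\alpha\notin T\) is
some \(T_{d,z}\). By \eqref{eq:extend}, it has a basis \(1,\beta,\eta\). Write
\(\beta\eta=r_0+r_1\beta+z\eta\) with \(r_0,r_1,z\in\fo\). After replacing
\(\eta\) by \(\eta-r_1\), we have \((\beta-z)\eta=r\) for some \(r\in\fo\). Now
\(\eta=H(\beta)\) for a polynomial \(H\in K[X]\) of degree exactly \(2\); let
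\(\lambda\) be its leading coefficient. The cubic \((X-z)H(X)-r\) vanishes at
\(\beta\), so it equals \(\lambda F\). Thus \(H=\lambda g_z\). Since \(T\)
strictly contains \(A\), which has the basis \(1,\beta,g_z(\beta)\), the
valuation of \(\lambda\) is \(-d\) for some \(d\ge1\). Then \(T=T_{d,z}\).
\end{proof}

\begin{lemma}\label{lem:weight}
For \((d,z)\in\mathcal P\) and \(T=T_{d,z}\),
\begin{equation}\label{eq:weight}
(1-t)C_T=
\begin{cases}
(1-t)^{-1},&\bar b\ne0,\\
1,&\bar b=0,\ \bar c\ne0,\\
1+qt,&\bar b=\bar c=0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and \eqref{eq:table}, multiplication in \(T/\pi T\) is
given by
\[
\bar\theta^2=\bar\theta\bar\omega=0,\qquad
\bar\omega^2=\bar b\bar\omega-\bar c\bar\theta .
\]
So \(k\bar\theta\) is a nilpotent ideal with quotient \(k[X]/(X^2-\bar bX)\). If
\(\bar b\ne0\), then \(T\) has two maximal ideals, both with residue field
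\(k\). It is not local, hence is Gorenstein, and \(C_T=(1-t)^{-2}\). If
\(\bar b=0\), then \(T\) is local with residue field \(k\), so
\((1-t)C_T=h_T\). In this case \(T\) is of type (c) in Lemma~\ref{lem:types}
exactly when \(\bar c=0\).
\end{proof}

\subsection{A partition of the roots}

\begin{lemma}\label{lem:partition}
We have
\[
\CR_F(t)=1+t+(1-t)\sum_{(d,z)\in\mathcal P}(qt^2)^dC_{T_{d,z}} .
\]
\end{lemma}

\begin{proof}
The terms \(1+t\) come from \(N_F(0)=N_F(1)=1\). Let \(m\ge2\), and let \(y\) be
a root of \(F\) modulo \(\pi^m\). Let \(d\) be the largest integer such that
\[
2d\le m\qquad\text{and}\qquad\pi^d\mid F'(y).
\]
This depends only on \(m\) and \(y\bmod\pi^m\). We have \(d\ge1\), because
\(\bar y=0\) and \(\overline{F'}=3X^2\). The pair \((d,y)\) is admissible, and
we attach the root to the element \((d,z)\in\mathcal P\) with
\(z\equiv y\pmod{\pi^d}\).

Now fix \((d,z)\in\mathcal P\). A root attached to it has
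\[
m=2d+j\quad(j\ge0),\qquad y=z+\pi^dx\quad(x\in\fo/\pi^{d+j}\fo).
\]
By \eqref{eq:rescale}, such a \(y\) is a root modulo \(\pi^m\) if and only if
\(G(x)\equiv0\pmod{\pi^j}\), which holds for \(q^dN_G(j)\) values of \(x\). The
integer \(d\) is maximal for this root if and only if \(j\le1\) or \(G'(x)\) is
a unit. By \eqref{eq:linear}, \(G'(x)\) is a unit if and only if
\(\bar b\ne0\). So the roots attached to \((d,z)\) contribute to \(\CR_F(t)\)
the series
\[
(qt^2)^d\sum_{j\ge0}N_G(j)t^j\quad\text{if }\bar b\ne0,
\qquad\qquad
(qt^2)^d\bigl(1+N_G(1)t\bigr)\quad\text{if }\bar b=0.
\]
If \(\bar b\ne0\), then \(\overline G\) has a single root, which is simple, and
Hensel's lemma gives \(N_G(j)=1\) for all \(j\). If \(\bar b=0\), then
\(\overline G=\bar c\), so \(N_G(1)\) is \(0\) for \(\bar c\ne0\) and \(q\) for
\(\bar c=0\). In each case the contribution is \((qt^2)^d\) times
\eqref{eq:weight}.
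\end{proof}

\begin{proposition}\label{prop:L}
For \(A\) of type \textup{(b)},
\[
(1-t)\bigl(\tL_A-(qt^2)^e\tL_U\bigr)=
\begin{cases}1,&n=2,\\ \CR_F(t)-t,&n=3.\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stable}, the left side is the sum of
\((1-t)(qt^2)^{\ell(T/A)}C_T\) over the overorders \(T\) with
\(\alpha\notin T\). The term \(T=A\) equals \(1\). For \(n=2\) there is no other
term, by \eqref{eq:extend}. For \(n=3\) the other terms add up to
\(\CR_F(t)-1-t\), by Lemmas~\ref{lem:param} and~\ref{lem:partition}.
\end{proof}

\section{Nested ideals and the recursion for Yun's factor}
\label{sec:yun}

We again allow \(n\in\{2,3\}\). In this section, ``ideal'' means an ideal of
finite index in \(A\). There are finitely many of each colength, so all the sums
below make sense in \(\Z[[t]]\). Since \(A^\vee\simeq A\), we have
\(J_A=\sum_It^{\ell(A/I)}\), the sum being over all ideals.

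For an ideal \(I\), the \(k\)-vector space \(I/\pi I\) has dimension \(n\), and
\(\beta\) acts on it nilpotently with cokernel \(I/\fm I\). Put
\[
\mu(I)=\dim_kI/\fm I\in\{1,\dots,n\}.
\]
Then \(\mu(I)=n\) if and only if \(\beta I\subseteq\pi I\). This condition is
preserved by the isomorphism \(A^\vee\simeq A\), so Lemma~\ref{lem:stable}
gives
\begin{equation}\label{eq:top}
\sum_{\mu(I)=n}t^{\ell(A/I)}=t^eJ_U .
\end{equation}

Let \(\binom{\mu}{j}_q\) be the number of subspaces of \(k^\mu\) of dimension
\(j\), which is also the number of codimension \(j\). Write
\([\mu]=\binom{\mu}{1}_q=1+q+\dots+q^{\mu-1}\). The \(q\)-binomial theorem
states that
\begin{equation}\label{eq:qbinomial}
P_\mu(t):=\prod_{i=0}^{\mu-1}(1-q^it)
=\sum_{j=0}^{\mu}(-1)^jq^{j(j-1)/2}\binom{\mu}{j}_qt^j .
\end{equation}

\begin{lemma}[First count]\label{lem:first-count}
We have
\[
\sum_IP_{\mu(I)}(t)\,t^{\ell(A/I)}=1 .
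\]
\end{lemma}

\begin{proof}
Consider the pairs of ideals \((I,I')\) with \(\fm I\subseteq I'\subseteq I\).
Give such a pair the weight \((-1)^jq^{j(j-1)/2}t^{\ell(A/I')}\), where
\(j=\ell(I/I')\).

For fixed \(I\), the ideals \(I'\) correspond to the subspaces of \(I/\fm I\),
with \(j\) the codimension. By \eqref{eq:qbinomial}, their weights add up to
\(P_{\mu(I)}(t)t^{\ell(A/I)}\).

For fixed \(I'\), the ideals \(I\) correspond to the subspaces of the socle of
\(A/I'\), with \(j\) the dimension. If this socle has dimension \(\sigma\),
their weights add up to \(P_\sigma(1)t^{\ell(A/I')}\). This is \(1\) for
\(I'=A\). For \(I'\ne A\) it is \(0\), because then \(\sigma\ge1\).
\end{proof}

\begin{lemma}[Second count]\label{lem:second-count}
If \(n=3\), then
\[
\sum_I\Bigl(1-t^3-[\mu(I)]\,t^2(1-t)\Bigr)t^{\ell(A/I)}=\CR_F(t).
\]
\end{lemma}

\begin{proof}
Since \(\beta\) is nilpotent on the three-dimensional space \(I/\pi I\), a line
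is \(\beta\)-stable exactly when it lies in the kernel, and a plane is
\(\beta\)-stable exactly when it contains the image. The kernel and the cokernel
both have dimension \(\mu(I)\). So \(I/\pi I\) has \([\mu(I)]\) stable lines and
\([\mu(I)]\) stable planes. Put
\[
\Sigma=\sum_I[\mu(I)]\,t^{\ell(A/I)}.
\]
We count, with weight \(t^{\ell(A/I')}\), the pairs of ideals \((I,I')\) such
that
\[
\pi I\subseteq I'\subseteq I,\qquad \ell(I/I')=2 .
\]
For fixed \(I\), the choices of \(I'\) are the stable lines in \(I/\pi I\). The
total is therefore \(t^2\Sigma\).

For fixed \(I'\), the choices of \(I\) are the stable planes in
\[
W=(A\cap\pi^{-1}I')/I',
\]
the kernel of \(\pi\) on \(A/I'\). This is a subspace of the three-dimensional
space \(\pi^{-1}I'/I'\). We sort the ideals \(I'\) by its dimension.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item We have \(\dim W\le1\) exactly when \(A/I'\) is a cyclic \(\fo\)-module.
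By Nakayama's lemma it is then generated by \(1\), so \(I'\) is the kernel of a
unique \(\fo\)-algebra homomorphism \(A\to\fo/\pi^m\fo\), where
\(m=\ell(A/I')\). Such homomorphisms correspond to the roots of \(F\) modulo
\(\pi^m\). These ideals thus have generating series \(\CR_F(t)\). They lie in no
pair.

\item We have \(\dim W=3\) exactly when \(I'=\pi I''\) for an ideal \(I''\). In
that case \(\ell(A/I')=\ell(A/I'')+3\) and \(W=I''/\pi I''\). These ideals have
generating series \(t^3J_A\), and their pairs contribute \(t^3\Sigma\).

\item The remaining ideals have \(\dim W=2\), and each lies in exactly one pair.
By (i) and (ii), they contribute \(J_A-\CR_F(t)-t^3J_A\).
\end{enumerate}
Comparing the two counts gives
\[
t^2\Sigma=t^3\Sigma+(1-t^3)J_A-\CR_F(t),
\]
which is the assertion.
\end{proof}

\begin{proposition}\label{prop:J}
For \(A\) of type \textup{(b)},
\[
(1-t)\bigl(J_A-(qt^2)^eJ_U\bigr)=
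\begin{cases}1,&n=2,\\ \CR_F(t)-t,&n=3.\end{cases}
\]
\end{proposition}

\begin{proof}
Let \(J^{(i)}\) be the sum of \(t^{\ell(A/I)}\) over the ideals with
\(\mu(I)=i\), so that \(J_A=\sum_iJ^{(i)}\).

For \(n=2\), Lemma~\ref{lem:first-count} reads
\((1-t)(J_A-qtJ^{(2)})=1\), and \(J^{(2)}=tJ_U\) by \eqref{eq:top}.

For \(n=3\), we divide the identities of Lemmas~\ref{lem:first-count}
and~\ref{lem:second-count} by \(1-t\):
\begin{align*}
J^{(1)}+(1-qt)J^{(2)}+\bigl(1-(q+q^2)t+q^3t^2\bigr)J^{(3)}
&=\frac1{1-t},\\
(1+t)J^{(1)}+(1+t-qt^2)J^{(2)}+\bigl(1+t-(q+q^2)t^2\bigr)J^{(3)}
&=\frac{\CR_F(t)}{1-t}.
\end{align*}
Subtracting \(t\) times the first line from the second leaves
\[
J^{(1)}+J^{(2)}+(1-q^3t^3)J^{(3)}=\frac{\CR_F(t)-t}{1-t}.
\]
By \eqref{eq:top}, \(J^{(3)}=t^3J_U\), so the left side is \(J_A-q^3t^6J_U\).
\end{proof}

\section{Proof of the comparison}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
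Let \(A\) be a Gorenstein order of rank \(n\le3\). We use induction on
\(n+\delta(A)\). If \(A\) is not a local ring, it is a product of two Gorenstein
orders for which this quantity is smaller, and Lemma~\ref{lem:easy} applies. The
same lemma covers type (a). By Lemma~\ref{lem:types}, only type (b) remains.
For that type, Propositions~\ref{prop:L} and~\ref{prop:J} give
\[
J_A-\tL_A=(qt^2)^e\bigl(J_U-\tL_U\bigr).
\]
If \(\alpha\) is not integral, the right side is zero by our convention.
Otherwise \(U\) is a Gorenstein order of rank \(n\) with
\(\delta(U)=\delta(A)-e<\delta(A)\), and the right side is zero by induction.
\end{proof}

\begin{corollary}\label{cor:global}
Every Gorenstein quadratic or cubic \(\Z\)-order \(R\) satisfies
\[
J_R(s)=L(s,R)\zeta_\Q(s).
\]
\end{corollary}

\begin{proof}
Put \(R_q=R\otimes\Z_q\). Completion identifies the finite-index submodules of
\(R^\vee\) with the families of finite-index submodules of the \(R_q^\vee\) that
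are equal to \(R_q^\vee\) for almost all \(q\). In the same way it identifies
the overorders of \(R\) with the families of overorders of the \(R_q\). Indices
are multiplicative, so
\[
J_R(s)=\prod_qJ_{R_q}(s),\qquad
L(s,R)\zeta_\Q(s)=\prod_q\tL_{R_q}(q^{-s})
\]
as Dirichlet series. Each \(R_q\) is Gorenstein, and the factors agree by
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The recursion also evaluates the local factors. For example, let \(E\) be the
unramified cubic extension of \(K\), write \(\CO_E=\fo[x]\), and take
\(\beta=\pi^rx\) with \(r\ge1\). If \(v\) is the valuation of \(\fo\), then
\(v(F(y))=3\min(v(y),r)\) for \(y\in\fo\). Hence
\[
\CR_F(t)=\sum_{m=0}^{3r}q^{\lfloor2m/3\rfloor}t^m .
\]
Applying \eqref{eq:recursion} \(r\) times gives the formula of
\cite[Theorem~4.3]{Lee}.
\end{remark}

\end{document}
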